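\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{A positive rule for the intersection cohomology\\
of moduli of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
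\maketitle

\begin{abstract}
We study the moduli space $M(r,d)$ of semistable bundles of rank $r$
and degree $d$ on a curve of genus $g \geq 2$. The known general
formulas for its intersection Betti numbers involve alternating sums of
rational functions. We give a rule without subtraction for all of its
intersection Hodge numbers, for every $r$, $d$ and $g$. One sorts by
slope a row consisting of line bundles on $\PP^1$ and $g$ entries of
rank zero. Each exchange creates new entries, and the Hodge numbers
count entries of the sorted row. The multiplicities of an exchange are
intersection Betti numbers attached to quivers with two vertices, and
do not depend on the curve. As applications we obtain inequalities
between moduli spaces of different genus and degree, and a positive
expansion of the Hodge numbers as functions of the genus.
\end{abstract}

\section{Introduction}

This article is about the Betti and Hodge numbers of the moduli space
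$M(r,d)$ of semistable vector bundles on a smooth complex projective
curve of genus $g \geq 2$. When $r$ and $d$ are not coprime, $M(r,d)$
is usually singular and we use intersection cohomology. The usual way
to compute these numbers is to count all bundles and then remove the
unstable ones. Our aim is to obtain them by a finite process in which
nothing is removed. We write down the row
$$
O_N,\ O_{N-1},\ \ldots,\ O_{-N},\ T_1,\ \ldots,\ T_g
$$
Here $O_n$ has rank $1$ and degree $n$, and stands for the line bundle
$\mathcal{O}(n)$ on $\PP^1$. The entry $T_i$ has rank $0$ and degree
$1$, and stands for the $i^{th}$ handle of the curve. We sort the row
into decreasing order of slope by exchanging neighbors. Every exchange
inserts some new entries between the two old ones, and these must be
sorted in turn. We prove that for large $N$ the entries of rank $r$ and
degree $d$ in the final row are counted, with their natural bigrading,
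by the intersection Hodge numbers of $M(r,d)$. The reason is that
adding a handle to the curve has the same effect on the series counting
all bundles as conjugating it by one quantum dilogarithm.

For coprime $r$ and $d$, recursions for the Betti numbers are due to
Harder and Narasimhan \cite{HN}, Desale and Ramanan \cite{DR} and Atiyah
and Bott \cite{AB}. Zagier \cite{Z} solved them by an alternating sum
over compositions of $r$, and Earl and Kirwan \cite{EK} treated the
Hodge numbers. The study of intersection cohomology was begun by Kirwan
\cite{K}. It was computed in all ranks by Mozgovoy and Reineke
\cite{MoR} as a plethystic logarithm of such alternating sums; see
\cite{FST} for another approach. Positive expressions are known for the
smooth moduli spaces of rank two, by work of del Ba\~no \cite{dB} and
Thaddeus \cite{T}, and of rank three, by work of G\'omez and Lee
\cite{GL}. We know of none in general rank, even in the coprime case.

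Sorting products of quantum dilogarithms is the wall-crossing formalism
of Kontsevich and Soibelman \cite{KS}. Its positivity, through a
reduction to two factors at a time, is due to Gross, Hacking, Keel and
Kontsevich \cite{GHKK} in the classical limit and to Davison and Mandel
\cite{DM} in the quantum case. The closest analogue of our theorem is
Bousseau's scattering diagram for sheaves on $\PP^2$ \cite{Bou}. What is
new here is the initial row, and the fact that it accounts for curves of
every genus.

The rule is not completely elementary. The multiplicities of an
exchange are intersection Betti numbers of moduli spaces for quivers
with two vertices. They are given by Gaussian binomial coefficients when
one of the two dimensions is $1$, but we do not give an enumerative
model for them in general. Our theorem reduces the search for such a
model for $M(r,d)$ to these quivers.

In the last section we let the genus vary. We find that the
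intersection cohomology of $M(r,d)$ in genus $g+1$ is bounded below by
that of the spaces $M(r,d')$ in genus $g$, for all residues of $d'$
modulo $r$ simultaneously.

\section{Formulation of the main Theorem}

\subsection{The polynomials $I_g(r,d)$}

For $g \geq 2$ and $r \geq 1$, the space $M(r,d)$ is an irreducible
projective variety of dimension $D=(g-1)r^2+1$. Its intersection
cohomology carries a pure Hodge structure, whose Hodge numbers we denote
by $ih^{p,q}$. We record them in the Laurent polynomial
\begin{equation}\label{defI}
I_g(r,d) := \sum_{p,q} ih^{p,q}\, x^{\,p+q-D}\, y^{\,p-q+gr}
\end{equation}
If $r$ and $d$ are coprime, the $ih^{p,q}$ are the ordinary Hodge
numbers. Throughout, we write
$$
[n] = \frac{x^n-x^{-n}}{x-x^{-1}}, \qquad
\qb{n}{k} = \frac{[n][n-1]\cdots[n-k+1]}{[k][k-1]\cdots[1]}
$$

\subsection{Quivers with two vertices}\label{twovertex}

Let $m \geq 1$ and $\epsilon,\epsilon' \in \{0,1\}$. Consider the quiver
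with vertices $1$ and $2$, with $m$ arrows from $2$ to $1$, with
$\epsilon$ loops at $1$ and with $\epsilon'$ loops at $2$. A
representation of dimension $(a,b)$ is given the slope $b/(a+b)$. It is
semistable if no subrepresentation has larger slope. Let $W_{a,b}$ be
the moduli space of semistable representations of dimension $(a,b)$. If
it contains a stable point, we put
\begin{equation}\label{defK}
K^{m,\epsilon,\epsilon'}_{a,b} :=
x^{-\dim W_{a,b}-a\epsilon-b\epsilon'}
\sum_i \dim IH^i_c(W_{a,b})\, x^i
\end{equation}
Otherwise we put $K^{m,\epsilon,\epsilon'}_{a,b}=0$. These Laurent
polynomials have nonnegative integer coefficients. We drop the
superscripts when they are understood. Clearly $K_{1,0}=K_{0,1}=1$, and
$K_{n,0}=K_{0,n}=0$ for $n \geq 2$. We also have
\begin{equation}\label{bbound}
K^{m,\epsilon,0}_{a,b}=0 \quad \text{if } a \geq 1 \text{ and } b>ma
\end{equation}
because the common kernel of the $m$ arrows is then a destabilizing
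subrepresentation.

\begin{example}\label{kron}
For $m=2$ and $\epsilon=\epsilon'=0$ we have the Kronecker quiver. Here
$K_{1,1}=[2]$, while $K_{a,b}=1$ if $|a-b|=1$. All other $K_{a,b}$
vanish.
\end{example}

\subsection{Particles and collisions}

Fix an integer $g \geq 0$. A {\em content} is a nonzero family
$\nu=((\ell_n)_{n\in\Z};\,j_1,\ldots,j_g)$ of nonnegative integers,
almost all zero. Contents are added and compared componentwise. We set
$\supp \nu=\{n:\ell_n\neq 0\}$ and
$$
j(\nu)=\sum_i j_i, \qquad r(\nu)=\sum_n \ell_n, \qquad
d(\nu)=\sum_n n\ell_n+j(\nu)
$$
We call $r(\nu)$ the {\em rank}, $d(\nu)$ the {\em degree},
$(r(\nu),d(\nu))$ the {\em class} and $r(\nu)+j(\nu)$ the {\em size} of
$\nu$. Its {\em slope} is $\mu(\nu)=d(\nu)/r(\nu)$, taken to be
$+\infty$ in rank $0$. For classes we put
$$\langle (r,d),(r',d')\rangle=2(rd'-r'd)$$
and we use the same notation for contents. Thus
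$\langle\nu,\nu'\rangle>0$ exactly when $\mu(\nu)<\mu(\nu')$.

A {\em particle} is a pair $(\nu,h)$ of a content and an integer $h$,
called its {\em level}. A {\em row} is a finite sequence of particles.
It is {\em sorted} if its slopes weakly decrease from left to right.

\begin{definition}
Fix $R \geq 1$. Suppose that $P=(\nu,h)$ stands immediately to the left
of $P'=(\nu',h')$ in a row, and that $m=\langle\nu,\nu'\rangle>0$. Let
$\epsilon,\epsilon'\in\{0,1\}$ be the parities of $h,h'$. A {\em
collision} exchanges $P$ and $P'$ and inserts new particles between
them, in weakly decreasing order of slope. These are the particles
$$(a\nu+b\nu',\ ah+bh'+k), \qquad a,b\geq 1,\quad k\in\Z,\quad
r(a\nu+b\nu')\leq R$$
each taken as many times as the coefficient of $x^k$ in
$K^{m,\epsilon,\epsilon'}_{a,b}$.
\end{definition}

Let $O_n$ be the particle of level $0$ whose content has $\ell_n=1$ and
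no other nonzero entry. Define $T_i$ in the same way with $j_i=1$. We
call the $T_i$ {\em handles}. For a finite set $S\subset\Z$, let $L(S)$
be the row made of the $O_n$ $(n\in S)$ in decreasing order of $n$,
followed by $T_1,\ldots,T_g$.

\begin{proposition}\label{confluent}
Every sequence of collisions starting from $L(S)$ is finite, so that
$L(S)$ can be sorted by collisions. Suppose $\supp\nu\subset S$ and
$r(\nu)\leq R$. Then the number $c(\nu,h)$ of copies of $(\nu,h)$ in the
sorted row does not depend on $S$, on $R$, or on the choices made while
sorting.
\end{proposition}

\noindent
We can now state our result.

\begin{theorem}\label{mainthm}
Let $g\geq 2$, $r\geq 1$ and $d\in\Z$. Then $c(\nu,h)\neq 0$ for only
finitely many particles $(\nu,h)$ of class $(r,d)$, and
$$
I_g(r,d)=\sum_{(\nu,h)\text{ of class }(r,d)} c(\nu,h)\,x^h\,y^{j(\nu)}
$$
\end{theorem}

\noindent
Proposition~\ref{confluent} is proved in Section~\ref{torus} and the
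theorem in Section~\ref{proofsection}.

\begin{example}\label{genusone}
We run the process with $g=1$ and $R=2$, taking for $S$ a long interval
and ignoring its two ends. Give $(\nu,h)$ the weight $x^hy^{j(\nu)}$.
First move $T_1$ all the way to the left. By Example~\ref{kron}, it
leaves in place of $O_n$ a block with the following classes and total
weights.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
class & $(1,n+2)$ & $(2,2n+3)$ & $(1,n+1)$ & $(2,2n+1)$ & $(1,n)$\\
\hline
weight & $y^2$ & $y^3$ & $[2]\,y$ & $y$ & $1$\\
\hline
\end{tabular}
\end{center}
The only particles of rank one that are now out of order are the last of
block $n+1$ and the first of block $n$. They collide with $m=2$ and
contribute $[2]\,y^2$ in class $(2,2n+3)$. Put $J=1+[2]\,y+y^2$. The
total weight is $J$ in each class of rank one. In rank two it is $yJ$ in
odd degree and $0$ in even degree. This agrees with Atiyah's description
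of stable bundles on an elliptic curve.
\end{example}

\section{Quantum dilogarithms and the {\em gap} condition}\label{torus}

In this section we attach to each row a power series that collisions do
not change. We then use the resulting freedom in the order of collisions
to restrict the contents that can occur.

\subsection{The series of a row}

Fix $S$ and $R$. Consider formal sums $\sum a_\nu X^\nu$ with
$a_\nu\in\Q((x^{-1}))$, where $\nu$ is zero or a content with support in
$S$. They form an associative algebra under
$$X^\nu X^{\nu'}=x^{\langle\nu,\nu'\rangle}X^{\nu+\nu'}$$
Let $\A$ be its quotient by the ideal of sums supported in rank greater
than $R$. Monomials of the same slope commute. For $h\in\Z$ and a
monomial $M$ not involving $x$, define the quantum dilogarithm
\begin{equation}\label{defE}
\E(x^hM)=
\begin{cases}
\prod_{k\geq 0}\,(1+x^{h-1-2k}M) & h \text{ even}\\[3pt]
\prod_{k\geq 0}\,(1-x^{h-1-2k}M)^{-1} & h \text{ odd}
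\end{cases}
\end{equation}
This is the plethystic exponential of $x^hM/(x-x^{-1})$, with $-x$ and
$M$ treated as line elements. In both cases
\begin{equation}\label{linear}
\E(x^hM)=1+\frac{x^h}{x-x^{-1}}\,M+\cdots
\end{equation}
For a particle $P=(\nu,h)$ we put $\E(P)=\E(x^hX^\nu)$. For a row $L$,
we let $\E(L)\in\A$ be the product of the $\E(P)$ in the order of the
row.

\begin{lemma}\label{conj}
Let $P'=(\nu',h')$ and $m=\langle\nu,\nu'\rangle>0$. Then
$$
\E(P')^{-1}X^\nu\,\E(P')=\sum_{b\geq 0}\beta_b\,x^{bh'}X^{\nu+b\nu'}
$$
where $\beta_b=\qb{m}{b}$ if $h'$ is even and $\beta_b=\qb{m+b-1}{b}$
if $h'$ is odd.
\end{lemma}
\pf Since $X^\nu X^{\nu'}=x^{2m}X^{\nu'}X^\nu$, we have
$X^\nu\E(P')=\E(x^{h'+2m}X^{\nu'})X^\nu$. By \eqref{defE}, the left hand
side of the lemma is therefore
$$\prod_{k=1}^m\,(1\pm x^{h'+2k-1}X^{\nu'})^{\pm 1}\cdot X^\nu$$
with the upper signs for even $h'$. By the $q$-binomial theorem, the
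product equals $\sum_b\beta_b\,x^{b(h'+m)}X^{b\nu'}$. It remains to use
$X^{b\nu'}X^\nu=x^{-bm}X^{\nu+b\nu'}$. \done

We next recall the theorem of Meinhardt and Reineke \cite{MeR}. Suppose
the Euler form of a quiver is symmetric on dimension vectors of equal
slope. Their theorem identifies the Donaldson--Thomas invariant with the
compactly supported intersection cohomology of the moduli space, shifted
by its dimension, if there is a stable point. The invariant is zero
otherwise. The hypothesis holds for the quivers of
Section~\ref{twovertex}, where dimension vectors of equal slope are
proportional. To state the result in this case, introduce symbols
$Y^{(a,b)}$ with
$Y^{(a,b)}Y^{(a',b')}=x^{m(ab'-a'b)}Y^{(a+a',b+b')}$, and let
$\kappa_{a,b}(k)$ be the coefficient of $x^k$ in
$K^{m,\epsilon,\epsilon'}_{a,b}$.

\begin{theorem}\label{mer}
{\rm (Meinhardt--Reineke)} With the product on the right taken in
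decreasing order of $b/(a+b)$,
$$
\E(x^{\epsilon}Y^{(1,0)})\,\E(x^{\epsilon'}Y^{(0,1)})=
\prod_{(a,b)\neq(0,0)}\ \prod_{k}\
\E(x^{a\epsilon+b\epsilon'+k}\,Y^{(a,b)})^{\kappa_{a,b}(k)}
$$
\end{theorem}

Here $x$ is the square root of the Lefschetz class. By Euler's
expansions of \eqref{defE}, the left hand side is the normalized series
of the stacks of all representations. The right hand side is its
Harder--Narasimhan factorization. The identity of \cite{MeR} is one of
weight polynomials, and these agree with the Poincar\'e polynomials used
in \eqref{defK} by the usual purity argument. Namely, $W_{a,b}$ is
projective over the affine quotient, which is contracted to a point by
scaling all arrows. So $IH^i(W_{a,b})$ can be computed on the projective
central fiber and has weights at most $i$. It also has weights at least
$i$, as for any variety. Hence it is pure, and by duality so is
$IH^i_c(W_{a,b})$.

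\begin{corollary}\label{invariant}
A collision does not change the series $\E(L)$ of a row.
\end{corollary}
\pf Let $(\nu,h)$ and $(\nu',h')$ be the colliding particles. The
assignment
$$Y^{(a,b)}\mapsto x^{a(h-\epsilon)+b(h'-\epsilon')}X^{a\nu+b\nu'}$$
is a continuous algebra homomorphism to $\A$. The exponent of $x$ here
is even, so the homomorphism is compatible with \eqref{defE}. The slope
of $a\nu+b\nu'$ is a strictly increasing function of $b/(a+b)$. Now
apply the homomorphism to Theorem~\ref{mer}. \done

\subsection{Proof of Proposition~\ref{confluent}}

The left hand particle of a collision has finite slope. So new particles
have positive rank, and the handles remain the only particles of rank
zero.

\begin{lemma}\label{jbound}
In a row obtained from $L(S)$ by collisions, a particle $(\nu,h)$ of
positive rank with exactly $i$ handles to its left satisfies
$j(\nu)\leq 2i\,r(\nu)$.
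\end{lemma}
\pf This holds in $L(S)$. Two neighbors of positive rank have the same
value of $i$, and the inequality passes to their sums. When $(\nu,h)$
collides with a handle we have $m=2r(\nu)$ and $\epsilon'=0$. Afterwards
$(\nu,h)$ and the new particles have $i+1$ handles to their left. A new
particle has rank $a\,r(\nu)$, and by \eqref{bbound} its value of $j$ is
$$a\,j(\nu)+b\ \leq\ 2i\,a\,r(\nu)+2a\,r(\nu)$$
as required. \done

By \eqref{bbound}, a single collision creates finitely many particles.
Let us regard the entries of a row as individuals that persist through
collisions. Two individuals collide at most once, since afterwards they
stand in the correct order. A new individual has larger size than both
of its parents. By induction on $s$, only finitely many individuals of
size at most $s$ are ever created. By Lemma~\ref{jbound}, all sizes are
at most $(2g+1)R$. Hence the process stops.

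Let $L$ be a sorted row reached from $L(S)$, with multiplicities
$c(\nu,h)$. By Corollary~\ref{invariant}, $\E(L)=\E(L(S))$. Factors of
equal slope commute. So by \eqref{linear}, the coefficient of $X^\nu$ in
$\E(L)$ is
\begin{equation}\label{triangular}
\frac{1}{x-x^{-1}}\sum_h c(\nu,h)\,x^h\ +\
\bigl(\text{terms determined by the } c(\nu',h') \text{ with }
\nu'<\nu\bigr)
\end{equation}
On the other hand, the coefficient of $X^\nu$ in $\E(L(S))$ is the same
for all $S\supset\supp\nu$ and $R\geq r(\nu)$. Induction on the size of
$\nu$ completes the proof. \done

\noindent
The same induction gives three further properties of $c(\nu,h)$.

\begin{lemma}\label{symmetries}
The number $c(\nu,h)$ is unchanged by each of the following operations.
\begin{enumerate}
\item Replacing $(\ell_n)_n$ by $(\ell_{n-1})_n$.
\item Permuting $j_1,\ldots,j_g$.
\item Replacing $g$ by $g+1$ and setting $j_{g+1}=0$.
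\end{enumerate}
\end{lemma}
\pf Each operation preserves the form $\langle\ ,\ \rangle$, and hence
the order of slopes. Each also preserves the coefficient of $X^\nu$ in
$\E(L(S))$ for large $S$. For (2) this uses the fact that the $\E(T_i)$
commute. Now apply \eqref{triangular}. \done

\subsection{The gap condition}

The next proposition says that line bundles of very different degrees do
not interact.

\begin{proposition}\label{gap}
Suppose $c(\nu,h)\neq 0$, where $\nu$ has class $(r,d)$ with $r\geq 1$.
Then
\begin{enumerate}
\item $j(\nu)\leq 2gr$.
\item Consecutive elements of $\supp\nu$ differ by at most $2g$.
\item $|n-d/r|\leq 2gr$ for all $n\in\supp\nu$.
\end{enumerate}
\end{proposition}
\pf Part (1) follows from Lemma~\ref{jbound}. For (2), take
$S=\supp\nu$ and suppose that $S=S_+\sqcup S_-$, with both parts
nonempty and $\min S_+>\max S_-+2g$. We may sort $L(S)$ in any order we
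like. First sort its final segment $L(S_-)$. This gives the handles
followed by a sorted row $L_-$. The initial segment is now $L(S_+)$, and
sorting it gives the handles followed by a sorted row $L_+$. All slopes
in $L_+$ are at least $\min S_+$. By (1), all slopes in $L_-$ are at
most $\max S_-+2g$. So the whole row is sorted, and none of its
particles has support meeting both $S_+$ and $S_-$. This contradicts
$c(\nu,h)\neq 0$.

For (3), let $\bar n=\frac1r\sum n\ell_n$. By (1), $|\bar n-d/r|\leq 2g$.
The support has at most $r$ elements, so by (2) each of them is within
$2g(r-1)$ of $\bar n$. \done

\noindent
It follows that
\begin{equation}\label{defC}
C_g(r,d):=\sum_{(\nu,h)\text{ of class }(r,d)} c(\nu,h)\,x^hy^{j(\nu)}
\end{equation}
is a finite sum. By Lemma~\ref{symmetries} we have
$C_g(r,d+r)=C_g(r,d)$. In particular, the levels of the particles of a
given rank with $c(\nu,h)\neq 0$ are bounded.

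\section{Harder--Narasimhan strata and the proof of the main
theorem}\label{proofsection}

Proposition~\ref{gap} lets us put Theorem~\ref{mainthm} in a finite
form.

\begin{theorem}\label{restated}
Let $g\geq 2$ and $S=\{n\in\Z:|n-d/r|\leq 2gr\}$. Sort $L(S)$ by
collisions in any order, with $R=r$. Then $ih^{p,q}(M(r,d))$ is the
number of particles $(\nu,h)$ of class $(r,d)$ in the sorted row with
$$h=p+q-(g-1)r^2-1 \qquad\text{and}\qquad j(\nu)=p-q+gr$$
\end{theorem}

\noindent
Both forms assert that $C_g(r,d)=I_g(r,d)$, and this is what we prove.

\subsection{Counting bundles}

We first collect the known results that we need. Let
$\Lambda=\Q[y^{\pm1}]((x^{-1}))$. A family of elements
$Q(\gamma)\in\Lambda$, indexed by the classes $\gamma=(r,d)$ with
$r\geq 1$, is {\em bounded} if for each $r$ the degrees in $x$ of the
$Q(r,d)$ are bounded above. For such a family put
\begin{equation}\label{defHN}
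\HN(Q)(\gamma)=\sum_{k\geq 1}\
\sum_{\substack{\gamma_1+\cdots+\gamma_k=\gamma\\
\mu(\gamma_1)>\cdots>\mu(\gamma_k)}}
x^{\sum_{i<l}\langle\gamma_i,\gamma_l\rangle}\,
Q(\gamma_1)\cdots Q(\gamma_k)
\end{equation}
The exponent of $x$ is at most $-2(\mu(\gamma_1)-\mu(\gamma_k))$. So it
exceeds any given number for only finitely many terms, and the sum
converges. The term with $k=1$ is $Q(\gamma)$ and the others involve
smaller ranks. Hence $\HN(Q)$ determines $Q$.

Take a curve of any genus $g\geq 0$. For a stack $\mathfrak{M}$ of
bundles of rank $r$ on it, let $e(\mathfrak{M};u,v)$ be the
Hodge--Deligne series. We normalize it as
$$x^{(1-g)r^2}\,y^{gr}\,e(\mathfrak{M};\,-xy,\,-x/y)\ \in\ \Lambda$$
Let $B_g(r,d)$ and $Q_g(r,d)$ be the normalized series of the stacks of
all bundles and of semistable bundles of class $(r,d)$. The family $Q_g$
is bounded, since it is periodic in $d$. The Harder--Narasimhan
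stratification gives
\begin{equation}\label{hnrec}
\HN(Q_g)=B_g
\end{equation}
and the Hodge--Deligne series of the stack of all bundles is
\begin{equation}\label{siegel}
(uv)^{(g-1)(r^2-1)}\,\frac{(1-u)^g(1-v)^g}{uv-1}\,
\prod_{k=2}^r
\frac{\bigl(1-u(uv)^{-k}\bigr)^g\bigl(1-v(uv)^{-k}\bigr)^g}
{\bigl(1-(uv)^{-k}\bigr)\bigl(1-(uv)^{1-k}\bigr)}
\end{equation}
For these two facts see \cite{HN,EK,BD,MoR}. As \eqref{siegel} does not
involve $d$, we write $B_g(r)$ for $B_g(r,d)$. The link with
intersection cohomology is the main theorem of \cite{MoR}, which in our
notation reads as follows.

\begin{theorem}\label{mor}
{\rm (Mozgovoy--Reineke)} Let $g\geq 2$ and $\mu\in\Q$. Write
$I_g(r,d)=\sum_{h,j}\iota_{r,d}(h,j)\,x^hy^j$. Then
$$
1+\sum_{d/r=\mu}Q_g(r,d)\,t^r=
\prod_{d/r=\mu}\ \prod_{h,j}\ \E(x^hy^jt^r)^{\iota_{r,d}(h,j)}
$$
\end{theorem}

\subsection{The effect of a handle}

Put
$$f_r=\sum_{j=0}^{2r}\qb{2r}{j}\,y^j
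=\prod_{k=1}^r\,(1+yx^{1-2k})(1+yx^{2k-1})$$
The second equality is the $q$-binomial theorem. The coefficients of
$f_r$ are the Poincar\'e polynomials of the Grassmannians of subspaces
in a sum of two fibers of a rank $r$ bundle. Such subspaces also appear
in Bhosle's treatment of nodal curves \cite{Bh}, although we use no
degeneration here.

\begin{lemma}\label{handle}
$B_g(r)=f_r^{\,g}\,B_0(r)$.
\end{lemma}
\pf We have $(1-u)(1-v)=uv\,(1-u(uv)^{-1})(1-v(uv)^{-1})$. So increasing
$g$ by one multiplies \eqref{siegel} by
$(uv)^{r^2}\prod_{k=1}^r(1-u(uv)^{-k})(1-v(uv)^{-k})$. It multiplies the
normalizing factor by $x^{-r^2}y^r$. With $u=-xy$ and $v=-x/y$, the
total factor is
$$x^{r^2}y^r\prod_{k=1}^r\,(1+yx^{1-2k})(1+y^{-1}x^{1-2k})$$
This equals $f_r$, because $x^{r^2}y^r=\prod_{k=1}^r yx^{2k-1}$. \done

We now show that the handles in a row produce the same factor. Fix $R$
and take $S=\{-N,\ldots,N\}$. For $F=\sum a_\nu X^\nu\in\A$ and a class
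$\gamma$ of rank between $1$ and $R$, define the finite sum
$$F[\gamma]=\sum_{\nu\text{ of class }\gamma}a_\nu\,y^{j(\nu)}$$
Sorting $L(S)$ gives the handles followed by a sorted row $L_N$ of
particles of positive rank.

\begin{lemma}\label{limit}
For $1\leq r\leq R$ and $d\in\Z$, the element $\E(L_N)[r,d]$ tends to
$B_g(r)$ in $\Lambda$ as $N\to\infty$.
\end{lemma}
\pf Let $G_N=\E(O_N)\cdots\E(O_{-N})$ and $U=\E(T_1)\cdots\E(T_g)$. By
Corollary~\ref{invariant}, $\E(L_N)=U^{-1}G_NU$. A content of rank $r$
pairs to $2r$ with the content of a handle, and handles have level $0$.
Write $f_r^{\,g}=\sum_j\phi_j\,y^j$. Applying Lemma~\ref{conj} $g$ times
gives
\begin{equation}\label{conjugated}
\E(L_N)[r,d]=\sum_{j=0}^{2gr}\phi_j\,y^j\,G_N[r,d-j]
\end{equation}

The semistable bundles on $\PP^1$ are the $\mathcal{O}(n)^{\oplus k}$,
with automorphism group $GL_k$. So $Q_0(k,e)=0$ unless $k$ divides $e$,
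and
$$Q_0(k,kn)=\frac{x^{-k^2}}{(1-x^{-2})(1-x^{-4})\cdots(1-x^{-2k})}$$
By Euler's identity this is the coefficient of $t^k$ in $\E(t)$.
Therefore $G_N[r,e]$ is the part of the sum $\HN(Q_0)(r,e)$ in which all
slopes lie between $-N$ and $N$. By \eqref{hnrec} it tends to $B_0(r)$,
whatever the value of $e$. So \eqref{conjugated} tends to
$f_r^{\,g}B_0(r)$, and we conclude by Lemma~\ref{handle}. \done

\subsection{Proof of Theorems~\ref{mainthm} and \ref{restated}}

Define families $Q^{(N)}$ and $Q^{(\infty)}$ by setting, for each
$\mu\in\Q$,
\begin{equation}\label{defQN}
1+\sum_{d/r=\mu}Q^{(N)}(r,d)\,t^r=
\prod_{(\nu,h)}\E\bigl(x^hy^{j(\nu)}t^{r(\nu)}\bigr)^{c(\nu,h)}
\end{equation}
The product is over the particles of slope $\mu$ with support in
$\{-N,\ldots,N\}$, with no condition on the support when $N=\infty$.
Grouping the factors of $\E(L_N)$ by slope, we get
$$\E(L_N)[\gamma]=\HN(Q^{(N)})(\gamma)$$
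for all $\gamma$ of rank at most $R$.

By Proposition~\ref{gap}, for each $\gamma$ we have
$Q^{(N)}(\gamma)=Q^{(\infty)}(\gamma)$ once $N$ is large. We observed
after \eqref{defC} that the levels occurring in a given rank are
bounded. So the families $Q^{(N)}$ are bounded uniformly in $N$. Modulo
any fixed power of $x^{-1}$, the sum \eqref{defHN} for $Q^{(N)}$ thus
reduces to a finite set of terms independent of $N$. Hence
$\HN(Q^{(N)})(\gamma)$ tends to $\HN(Q^{(\infty)})(\gamma)$.

Since $R$ was arbitrary, Lemma~\ref{limit} and \eqref{hnrec} now give
$$\HN(Q^{(\infty)})=B_g=\HN(Q_g)$$
and so $Q^{(\infty)}=Q_g$. The product in \eqref{defQN} for $N=\infty$
therefore equals the product in Theorem~\ref{mor}. Fix $\mu$ and suppose
that $C_g$ and $I_g$ agree on the classes of slope $\mu$ and rank less
than $r$. Cancel the corresponding factors from the two products and
compare the coefficients of $t^r$. By \eqref{linear} we obtain
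$C_g(r,d)=I_g(r,d)$ for $d/r=\mu$. \done

\subsection{Special cases}

\begin{enumerate}
\item Suppose one of the two colliding particles is used only once.
Multiply Theorem~\ref{mer} on the left by
$\E(x^{\epsilon'}Y^{(0,1)})^{-1}$ and keep the terms with $a=1$. The
computation of Lemma~\ref{conj} gives
\begin{equation}\label{gauss}
K^{m,\epsilon,0}_{1,b}=\qb{m}{b},\qquad
K^{m,\epsilon,1}_{1,b}=\qb{m+b-1}{b}
\end{equation}
In the same way $K_{a,1}$ is $\qb{m}{a}$ for $\epsilon=0$ and
$\qb{m+a-1}{a}$ for $\epsilon=1$. In rank at most $3$, the only other
multiplicities come from a particle of rank one meeting a handle. They
have $m=2$, $a\leq 3$ and $b\leq 6$. So in these ranks the rule uses
only Gaussian binomials and one finite table, for all $g$ and $d$.

\item Let $g=2$ and $r=2$, with $d$ even. Comparing coefficients in
Theorem~\ref{mer} gives $K^{2,1,0}_{2,2}=[4]$ and $K^{2,1,0}_{2,4}=0$.
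Start from the sorted row of Example~\ref{genusone}. In each degree it
has four particles of rank one, of weights $1$, $xy$, $x^{-1}y$ and
$y^2$. Move $T_2$ to the left and then sort. Particles of class $(2,d)$
arise in three ways.

First, a particle of rank two meets $T_2$ with $b=1$ or $b=3$. This
contributes $[4](y+y^3)\,yJ$. Second, a particle of rank one and odd
level meets $T_2$ with $(a,b)=(2,2)$. This contributes
$[4]\,y^2(x^2+x^{-2})\,y^2$. Third, take two of the four particles of
one degree. The left one collides, with $m=4$, with the particle that
the right one produced for $(a,b)=(1,2)$. The six pairs contribute
$[4]\,y^2([2]\,y+2y^2+[2]\,y^3)$. The sum is
$$I_2(2,d)=[4]\,y^2J^2$$
This is as it should be, since $M(2,d)$ is a $\PP^3$-bundle over the
Jacobian \cite{NR}.
\end{enumerate}

\section{Varying the genus}

The genus enters the rule only through the number of handles. This
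allows us to compare moduli spaces on different curves. We write
$F\geq G$ when $F-G$ has nonnegative coefficients.

\begin{theorem}\label{monotone}
For $g\geq 2$, $r\geq 1$ and $d\in\Z$,
$$I_{g+1}(r,d)\ \geq\ \sum_{j=0}^{2r}\qb{2r}{j}\,y^j\,I_g(r,d-j)$$
\end{theorem}
\pf Take $R=r$ and a large interval $S$. Sort the part of $L(S)$ to the
left of $T_{g+1}$. By Theorem~\ref{mainthm}, its particles of class
$(r,d-j)$ have total weight $I_g(r,d-j)$ for $0\leq j\leq 2r$. Now move
$T_{g+1}$ to the left, so that it collides with each of them. By
\eqref{gauss}, the new particles with $(a,b)=(1,j)$ account for the
$j^{th}$ term of the sum when $j\geq 1$. The old particles account for
the term $j=0$. None of these is removed by later collisions. \done

\noindent
In particular, writing $M_g$ for the moduli space in genus $g$,
$$\dim IH^*(M_{g+1}(r,d))\ \geq\
\sum_{j=0}^{2r}\binom{2r}{j}\dim IH^*(M_g(r,d-j))$$
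Every residue modulo $r$ occurs on the right. So the non-coprime moduli
spaces in genus $g$ contribute to the cohomology of the smooth ones in
genus $g+1$.

\begin{theorem}\label{binomial}
Fix $r$ and $d$. There are Laurent polynomials $A_s\geq 0$
$(s=0,1,2,\ldots)$, with $A_s\in y^s\,\Z[x^{\pm1},y]$, such that
$$I_g(r,d)=\sum_{s=0}^{g}\binom{g}{s}A_s\qquad\text{for all }g\geq 2$$
Thus for $g\geq 2$, the coefficient of $x^hy^j$ in $I_g(r,d)$ is a
nonnegative integer combination of
$\binom{g}{0},\binom{g}{1},\ldots,\binom{g}{j}$.
\end{theorem}
\pf Let $A_s$ be the part of the sum $C_s(r,d)$ in which
$j_1,\ldots,j_s$ are all positive. Split the sum $C_g(r,d)$ according to
the set of $i$ with $j_i>0$. By parts (2) and (3) of
Lemma~\ref{symmetries}, each set of $s$ indices contributes $A_s$. Now
apply Theorem~\ref{mainthm}. \done

We end with two questions. Can one give an enumerative model for the
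polynomials $K^{m,\epsilon,\epsilon'}_{a,b}$ with $m$ even? By
Theorem~\ref{restated} it would yield one for all intersection Hodge
numbers of $M(r,d)$. And does the inequality of Theorem~\ref{monotone}
come from an inclusion of cohomology groups, for instance through a
degeneration of the curve to one with a node?

\end{document}
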